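\documentclass[journal, romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newcommand{\mbf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\expec}{\mathbb{E}}

\begin{document}
\title{Lossy Compression via Sparse Linear Regression: A Short Proof of the
Excess-Distortion Bound for Greedy Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Venkataramanan, Sarkar
and Tatikonda on the excess distortion of Sparse Regression Codes with greedy
encoding. The proof follows the distance from the residue to a shrinking
ball. The triangle inequality shows that each step increases this distance by
at most a term that does not depend on its current value, so the errors
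simply add. Only the lower tail of a Gaussian maximum then matters, and it is
bounded in a few lines by log-concavity. The theorem is obtained at every
rate with its original constants. The requirement that the design matrix be
sufficiently large is replaced by explicit conditions: at rate $R$, it is
enough to have $6R$ sections of five columns each.
\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{pproaching} the rate-distortion limit with a code that is
cheap to store and to search is a central problem in source coding. Sparse
Regression Codes (SPARCs) solve it for the Gaussian source with squared-error
distortion. Venkataramanan, Sarkar and Tatikonda \cite{VST} showed that a
greedy encoder of polynomial complexity compresses any ergodic source of
variance $\sigma^2$, at rate $R$, to a distortion close to
$\sigma^2e^{-2R}$. Their main theorem is an explicit bound on the probability
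of excess distortion.

The proof in \cite{VST} tracks the relative deviation of the residue from its
typical norm. This deviation obeys a nonlinear recursion, which is controlled
by two inductions, one from below and one from above. The proof also needs a
two-sided exponential moment of a Gaussian maximum, which is estimated by
splitting an integral into four ranges. The contributions of this paper are
as follows.
\begin{itemize}
\item We replace the recursion and both inductions by a one-step inequality
(Lemma \ref{lem:step}) that telescopes.

\item That inequality involves only the shortfall of the maximum correlation
in each step. We bound the shortfall by comparing it with an exponential
random variable (Lemma \ref{lem:max}). No Gaussian tail asymptotics are
needed.

\item The argument proves \cite[Theorem 1]{VST} in full, under explicit
conditions on the size of the matrix. It also covers all intermediate stages,
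and the modified encoder used for the simulations in \cite{VST}.
\end{itemize}

We now turn to earlier work. SPARCs were introduced for channel coding by
Barron and Joseph \cite{JB}, and were first applied to compression in
\cite{KRG}. Their performance with optimal encoding is studied in
\cite{VJT,VT}, and the greedy encoder is the subject of a chapter of the
monograph \cite{VTB}. No and Weissman \cite{NW} analyze a related scheme
based on random rotations.

The closest work after \cite{VST} is that of Reeves and Venkataramanan
\cite{RV}. For a wider class of codes and arbitrary coefficients, they show
that the norm of the residue is sub-Gaussian around a centering that is a
$1$-Lipschitz function of the norm of the source. They then approximate the
centering by a deterministic recursion. Our use of the triangle inequality
rests on the same kind of Lipschitz property. We apply it to each realization
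separately, so we need neither concentration of Lipschitz functions nor an
estimate of the mean. Remark 4 in Section \ref{sec:main} compares the two
bounds.

We keep from \cite{VST} the division into three bad events, the independence
of the maxima in different sections, and the use of Chernoff and union bounds
on these events. Comparing a point with its projection on a target set is a
standard device, familiar from Blackwell's approachability theorem
\cite{Blackwell}. Controlling extremes through monotone hazard rates is also
standard; see \cite{BT}. No result from these papers is assumed below.

Sections \ref{sec:sparc} and \ref{sec:alg} recall the code and the encoder.
Section \ref{sec:main} states the theorem, Section \ref{sec:proof} proves it,
and Section \ref{sec:disc} contains closing comments. Two probability
estimates are proved in the appendices.

\emph{Notation}: For $\mbf{X}\in\mathbb{R}^n$, we write $\norm{\mbf{X}}$ for
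the Euclidean norm and $\abs{\mbf{X}}=\norm{\mbf{X}}/\sqrt{n}$. The Euclidean
inner product is $\langle\cdot,\cdot\rangle$, and $x_+=\max\{x,0\}$. The
$\mc{N}(0,1)$ density and distribution function are $\phi$ and $\Phi$.
Logarithms are natural, and rates are in nats.

\section{The Sparse Regression Codebook}\label{sec:sparc}

Let $\mbf{A}$ be an $n\times ML$ matrix of independent $\mc{N}(0,1)$ entries,
with columns $\mbf{A}_1,\ldots,\mbf{A}_{ML}$. Its $i$th section consists of
the columns with indices $(i-1)M<j\le iM$. A codeword has the form
$\mbf{A}\beta=\sum_{i=1}^L c_i\mbf{A}_{m_i}$, where $m_i$ is an index in
section $i$. The rate $R>0$ is therefore determined by
\begin{equation}
L\log M=nR. \label{eq:rate}
\end{equation}
Throughout, we write
\begin{equation}
\lambda=\sqrt{2\log M},\qquad a=\frac{2R}{L}=\frac{\lambda^2}{n}.
\label{eq:a}
\end{equation}
For a given $\sigma>0$, the coefficients used in \cite{VST} are
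\begin{equation}
c_i=\sqrt{a}\,s_{i-1},\quad\text{where } s_i=\sigma(1-a)^{i/2}.
\label{eq:c}
\end{equation}

\section{The Encoding Algorithm}\label{sec:alg}

The source sequence $\mbf{S}\in\mathbb{R}^n$ is independent of $\mbf{A}$. The
encoder of \cite{VST} works as follows.

\emph{Step} $0$: The initial residue is $\mbf{R}_0=\mbf{S}$.

\emph{Step} $i$, $1\le i\le L$: Let
$\mbf{U}_{i-1}=\mbf{R}_{i-1}/\norm{\mbf{R}_{i-1}}$. Let $m_i$ be the index in
section $i$ that attains
\begin{equation}
Z_i=\max_{(i-1)M<j\le iM}\ \langle\mbf{A}_j,\mbf{U}_{i-1}\rangle,
\label{eq:Z}
\end{equation}
and put $\mbf{R}_i=\mbf{R}_{i-1}-c_i\mbf{A}_{m_i}$.

Ties go to the smallest index, and $\mbf{U}_{i-1}$ is a fixed unit vector if
$\mbf{R}_{i-1}=\mbf{0}$. The output is
$\mbf{A}\hat\beta=\sum_i c_i\mbf{A}_{m_i}$, so the distortion is
$\abs{\mbf{R}_L}^2$.

\subsection{Heuristic picture}

This paragraph is only motivation. Typically $Z_i\approx\lambda$ and
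$\abs{\mbf{A}_{m_i}}\approx1$. With these values, step $i$ takes a residue of
norm $s_{i-1}$ to one of norm $s_i$. A shorter residue does at least as well.
A longer one is the sum of a vector of norm $s_{i-1}$ and an excess pointing
in the same direction. The encoder sees only the direction, so it treats the
first part in the usual way while the excess is carried along unchanged. An
error made in one step should therefore never be amplified later.

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $M\ge5$ and $L\ge6R$ satisfy \eqref{eq:rate}, and let $\mbf{S}$ be any
random vector in $\mathbb{R}^n$ independent of $\mbf{A}$. Suppose that
$\delta_0,\delta_1,\delta_2>0$ and
\begin{equation}
\Delta\triangleq\delta_0+5R(\delta_1+\delta_2)<\tfrac12. \label{eq:Delta}
\end{equation}
Then the output of the encoder satisfies
\begin{equation}
P\left(\abs{\mbf{S}-\mbf{A}\hat\beta}^2>\sigma^2e^{-2R}(1+e^R\Delta)^2\right)
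<p_0+p_1+p_2, \label{eq:main}
\end{equation}
where
\begin{equation*}
\begin{split}
p_0&=P\big(\abs{\mbf{S}}>\sigma(1+\delta_0)\big),\\
p_1&=2ML\exp(-n\delta_1^2/8),\\
p_2&=\left(\frac{M^{2\delta_2}}{8\log M}\right)^{-L}.
\end{split}
\end{equation*}
\end{thm}

\begin{corr}
Let $\mbf{S}$ have i.i.d.\ $\mc{N}(0,\sigma^2)$ entries, fix $R$ and $b>0$,
and take $M=L^b$. For each $D>\sigma^2e^{-2R}$, the probability that the
distortion exceeds $D$ is exponentially small in $n$ as $n\to\infty$.
\end{corr}
\begin{IEEEproof}
Fix $\delta_0,\delta_1,\delta_2$ so small that \eqref{eq:Delta} holds and the
threshold in \eqref{eq:main} is below $D$. Lemma \ref{lem:norm} below, applied
to $\mbf{S}/\sigma$, shows that $p_0$ is exponentially small. So is $p_1$,
since $ML$ is at most polynomial in $n$. Finally, $M\to\infty$, and
\eqref{eq:rate} gives
\[
-\frac1n\log p_2=2R\delta_2-\frac{R\log(8\log M)}{\log M}\to2R\delta_2 .
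\]
\end{IEEEproof}

\emph{Remarks}:
\begin{enumerate}
\item Theorem \ref{thm:main} contains \cite[Theorem 1]{VST}. There the source
is ergodic with mean $0$ and variance $\sigma^2$, the parameters $M,L$ are
sufficiently large, and $p_0$ is the larger, two-sided probability that
$\abs{\mbf{S}}/\sigma$ differs from $1$ by more than $\delta_0$. Our
conditions on $M$ and $L$ do not involve $\delta_0,\delta_1,\delta_2$, which
may therefore vary with $n$.

\item The proof shows that, outside an event of probability less than
$p_0+p_1+p_2$, we have $\abs{\mbf{R}_i}\le\sigma(e^{-iR/L}+\Delta)$ for all
$i$ at once. A simultaneous guarantee of this kind was proved in \cite{NW}
for the scheme studied there.

\item The simulations in \cite{VST} use the column of section $i$ that
minimizes $\norm{\mbf{R}_{i-1}-c_i\mbf{A}_j}$. Theorem \ref{thm:main} holds
for this encoder too. Continue to define $Z_i$ and $m_i$ by \eqref{eq:Z}. The
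proof uses only that $\mbf{R}_{i-1}$ is determined by $\mbf{S}$ and the first
$i-1$ sections, and that
$\abs{\mbf{R}_i}\le\abs{\mbf{R}_{i-1}-c_i\mbf{A}_{m_i}}$. Both facts remain
true.

\item \emph{Comparison with \cite{RV}}: The probability of a deviation
$\epsilon$ from the centering is bounded there by
$2\exp(-n\epsilon^2/(2\sum_ic_i^2))$. For the coefficients \eqref{eq:c},
large $L$, and $\epsilon=5\sigma R(\delta_1+\delta_2)$, the exponent is
\[
\frac{25R^2(\delta_1+\delta_2)^2}{2(1-e^{-2R})}.
\]
The exponent of $p_1+p_2$ is $\min\{\delta_1^2/8,\,2R\delta_2\}$. The former
is larger when $R\ge1/50$, but it can be smaller at lower rates. For
$R=10^{-3}$ and $\delta_1=\delta_2=10^{-2}$, the two exponents are about
$2.5\times10^{-6}$ and $1.25\times10^{-5}$, respectively. Thus the
sub-Gaussian bound does not yield Theorem \ref{thm:main} at all rates.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

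We measure the distance from $\mbf{R}_i$ to the ball of radius $s_i$, and the
relative shortfall of the maximum in step $i$, by
\[
d_i=(\abs{\mbf{R}_i}-s_i)_+,\qquad \eta_i=(1-Z_i/\lambda)_+ .
\]
Let $\mc{A}$ be the event that the following three conditions hold:
\begin{enumerate}
\item $\abs{\mbf{S}}\le\sigma(1+\delta_0)$;
\item $\abs{\mbf{A}_j}^2\le1+4\delta_1$ for $1\le j\le ML$;
\item $\frac1L\sum_{i=1}^L\eta_i\le2\delta_2$.
\end{enumerate}
The next two lemmas show that $\mc{A}$ is likely.

\begin{lem}\label{lem:norm}
If $\mbf{G}$ has $n$ independent $\mc{N}(0,1)$ entries and $\gamma>0$, then
\[
P(\abs{\mbf{G}}^2>1+\gamma)\le\exp\left(-\frac{n\gamma^2}{4(1+\gamma)}\right).
\]
\end{lem}
\begin{IEEEproof}
See Appendix \ref{app:norm}.
\end{IEEEproof}

\begin{lem}\label{lem:max}
Let $M\ge5$ and $K=4\sqrt{\pi\log M}$. For $x>0$,
\[
P\Big(\frac1L\sum_{i=1}^L\eta_i>x\Big)\le K^LM^{-xL}.
\]
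\end{lem}
\begin{IEEEproof}
See Appendix \ref{app:max}.
\end{IEEEproof}

By the union bound, $P(\mc{A}^c)\le p_0+q_1+q_2$, where
\[
q_1=ML\exp\left(-\frac{4n\delta_1^2}{1+4\delta_1}\right),\qquad
q_2=K^LM^{-2\delta_2L}.
\]
For $M\ge5$ we have $1+K<8\log M$, so $q_2<p_2$. If $\delta_1\le1$, then also
$q_1<p_1$. If $\delta_1>1$, then \eqref{eq:Delta} forces $R<\frac1{10}$ and
$R\delta_2<\frac1{10}$. Since $ML\le M^L=e^{nR}$, in this case
\[
q_1\le e^{nR-4n/5}<e^{-2nR\delta_2}=M^{-2\delta_2L},
\]
and so $q_1+q_2<(1+K)^LM^{-2\delta_2L}<p_2$. In both cases,
\begin{equation}
P(\mc{A}^c)<p_0+p_1+p_2. \label{eq:PA}
\end{equation}
The rest of the argument is deterministic.

\begin{lem}\label{lem:step}
On the event $\mc{A}$, for $1\le i\le L$,
\[
d_i\le d_{i-1}+\frac{5\sigma R}{L}\Big(\delta_1+\frac{\eta_i}{2}\Big).
\]
\end{lem}
\begin{IEEEproof}
Write $s=s_{i-1}$ and $t=\min\{\abs{\mbf{R}_{i-1}},s\}$. Let
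$\mbf{V}=t\sqrt{n}\,\mbf{U}_{i-1}$ be the point nearest to $\mbf{R}_{i-1}$ in
the ball of radius $s$. Then $\abs{\mbf{R}_{i-1}-\mbf{V}}=d_{i-1}$, and the
triangle inequality gives
\begin{equation}
\abs{\mbf{R}_i}\le d_{i-1}+\abs{\mbf{V}-c_i\mbf{A}_{m_i}}. \label{eq:tri}
\end{equation}
Expanding the square and using \eqref{eq:a}--\eqref{eq:Z}, we get
\begin{equation*}
\begin{split}
\abs{\mbf{V}-c_i\mbf{A}_{m_i}}^2
&=t^2-2ast\,Z_i/\lambda+as^2\abs{\mbf{A}_{m_i}}^2\\
&\stackrel{(a)}{\le}t^2-2ast+as^2(1+4\delta_1+2\eta_i)\\
&\stackrel{(b)}{\le}s_i^2+as^2(4\delta_1+2\eta_i).
\end{split}
\end{equation*}
Here $(a)$ uses $Z_i/\lambda\ge1-\eta_i$, the bound $0\le t\le s$, and the
second condition in $\mc{A}$. For $(b)$, note that $L\ge6R$ gives
$a\le\frac13$. Hence $(s-t)(s+t-2as)\ge0$, which says that
$t^2-2ast\le s^2-2as^2=s_i^2-as^2$.

Since $\sqrt{s_i^2+y}\le s_i+y/(2s_i)$ for $y\ge0$, \eqref{eq:tri} becomes
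\[
\abs{\mbf{R}_i}-s_i\le d_{i-1}+\frac{as^2}{2s_i}\,(4\delta_1+2\eta_i).
\]
The right side is nonnegative, so it also bounds $d_i$. The lemma follows
because
\[
\frac{as^2}{2s_i}=\frac{Rs}{L\sqrt{1-a}}\le\frac{5\sigma R}{4L}.
\]
\end{IEEEproof}

On $\mc{A}$ we have $d_0\le\sigma\delta_0$. Summing Lemma \ref{lem:step} and
using the third condition in $\mc{A}$, we obtain, for every $i\le L$,
\[
d_i\le\sigma\delta_0+5\sigma R(\delta_1+\delta_2)=\sigma\Delta .
\]
As $1-a\le e^{-a}$, it follows that
\[
\abs{\mbf{R}_i}\le s_i+d_i\le\sigma\big(e^{-iR/L}+\Delta\big).
\]
For $i=L$ this reads $\abs{\mbf{R}_L}\le\sigma e^{-R}(1+e^R\Delta)$. Together
with \eqref{eq:PA}, this proves the theorem. \hfill\IEEEQED

\section{Discussion}\label{sec:disc}

The proof is short because $d_i$ ignores favorable deviations and passes
unfavorable ones to the next step with coefficient one. There is then no need
to keep the residue away from zero, or to bound a product of growth factors.
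An unusually large correlation costs nothing, so the upper tail of $Z_i$ is
never examined.

The argument bounds the distortion only from above; two-sided statements are
given in \cite{RV}. It also leaves the order $\log\log M/\log M$ of the gap
from $\sigma^2e^{-2R}$ unchanged, although Lemma \ref{lem:max} improves the
factor $8\log M$ in $p_2$ to $4\sqrt{\pi\log M}$. Lemma \ref{lem:step} makes
no use of the distribution of $\mbf{A}$. It may therefore help with other
ensembles, such as the $\pm1$ design matrices proposed in \cite{VST}, for
which the main task would be to find a substitute for Lemma \ref{lem:max}.

\appendices

\section{Proof of Lemma \ref{lem:norm}}\label{app:norm}

We have $\expec\exp(\theta\norm{\mbf{G}}^2)=(1-2\theta)^{-n/2}$ for
$\theta<\frac12$. Markov's inequality with $\theta=\gamma/(2(1+\gamma))$
bounds the probability by $\exp\big(-\frac n2(\gamma-\log(1+\gamma))\big)$,
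and
\[
\gamma-\log(1+\gamma)=\int_0^\gamma\frac{y\,dy}{1+y}
\ge\frac{\gamma^2}{2(1+\gamma)}.
\]

\section{Proof of Lemma \ref{lem:max}}\label{app:max}

Condition on $\mbf{S}$ and the first $i-1$ sections. This fixes
$Z_1,\ldots,Z_{i-1}$ and the unit vector $\mbf{U}_{i-1}$, and the $M$ inner
products in \eqref{eq:Z} are then independent $\mc{N}(0,1)$ variables. Hence
$Z_1,\ldots,Z_L$ are i.i.d.\ with distribution function $F=\Phi^M$. By
Markov's inequality applied to $M^{\sum_i\eta_i}$, it suffices to show that
\begin{equation}
\expec\,M^{\eta_1}=\expec\,e^{\lambda(\lambda-Z_1)_+/2}\le K.
\label{eq:mgf}
\end{equation}

Choose $z_0\in[0,\lambda]$ with $M\phi(z_0)=\lambda$. Such a point exists
because $M\phi(\lambda)=1/\sqrt{2\pi}<\lambda$, while $M\phi(0)\ge\lambda$ is
the inequality $M^2\ge4\pi\log M$, which holds for $M\ge5$.

The ratio $\Phi(z)/\phi(z)=\int_0^\infty e^{zy-y^2/2}\,dy$ increases with
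$z$; that is, $\Phi$ is log-concave. Therefore, for $z\le z_0$,
\[
(\log F)'(z)=\frac{M\phi(z)}{\Phi(z)}\ge\frac{M\phi(z_0)}{\Phi(z_0)}\ge\lambda .
\]
Integrating gives $F(z_0-y)\le e^{-\lambda y}$ for $y\ge0$. So $(z_0-Z_1)_+$
is stochastically dominated by an exponential variable of rate $\lambda$, and
\begin{equation}
\expec\,e^{\lambda(z_0-Z_1)_+/2}\le2. \label{eq:two}
\end{equation}
Also, since $0\le z_0\le\lambda$,
\begin{equation}
e^{\lambda(\lambda-z_0)/2}\le e^{(\lambda^2-z_0^2)/2}
=\sqrt{2\pi}\,M\phi(z_0)=\sqrt{2\pi}\,\lambda. \label{eq:shift}
\end{equation}
Finally, $(\lambda-Z_1)_+\le(\lambda-z_0)+(z_0-Z_1)_+$. Multiplying
\eqref{eq:two} and \eqref{eq:shift} thus bounds the expectation in
\eqref{eq:mgf} by $2\sqrt{2\pi}\,\lambda=K$.

\end{document}
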